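\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hfg}{\widehat{\mathfrak{g}}}
\newcommand{\hg}{\hat g}
\newcommand{\hv}{\hat v}
\newcommand{\la}{\lambda}

\begin{document}

\title{An explicit Casimir function for the\\
Ovsienko--Roger bi-Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ovsienko and Roger on a
bi-Hamiltonian Euler equation associated with the looped cotangent Virasoro
algebra. One formula, built from a geometric series, gives all the
Hamiltonians of the hierarchy. One integration by parts then proves all the
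Lenard--Magri relations. The same argument determines the constants of
integration needed for periodic functions.
\end{abstract}

\section{Introduction and motivations}

Ovsienko and Roger \cite{OR} showed that the equation
\begin{equation}\label{Eq}
g_t=g_x\,\partial_x^{-1}g_y-g\,g_y+c_2\,\partial_x^{-1}g_{yy}
\end{equation}
is one component of a bi-Hamiltonian Euler equation, and deduced that it
belongs to an infinite commuting hierarchy. Their Hamiltonians are to be
found one after another. The purpose of this note is to write them all down
in advance, so that the proof becomes a short verification. We begin with the
definitions.

\subsection{The Euler equation and the two Poisson structures}

Throughout, $\int$ is the integral over $S^1\times S^1$ with respect to
$dx\,dy$. The \textit{looped cotangent Virasoro algebra} $\hfg$ consists of
pairs of functions $\xi=(f,u)$, $\eta=(h,w),\dots$ on $S^1\times S^1$, with
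the bracket
$$
[\xi,\eta]=(fh_x-f_xh,\;fw_x+2f_xw-hu_x-2h_xu),
$$
centrally extended by the cocycles $\int fh_{xxx}$ and $\int(fw_y-hu_y)$.
A point of the regular dual $\hfg^*$ is a pair $m=(g,v)$ together with central
charges $c_1,c_2\in\bbC$, which we keep fixed. The pairing is
$\langle\xi,m\rangle=\int(fv+ug)$, so the differential of a functional is
$dF=(\delta F/\delta v,\,\delta F/\delta g)$.

After integration by parts, the value of $(m,c_1,c_2)$ on the extended bracket
of $\eta$ and $\xi$ becomes $\langle\eta,P\xi\rangle$, where
\begin{equation}\label{P}
P\xi=\big(fg_x-f_xg+c_2f_y,\;\;
fv_x+2f_xv+c_1f_{xxx}-u_xg-2ug_x+c_2u_y\big).
\end{equation}
In particular, $P$ is skew-symmetric. Freezing it at the point
$(g,v,c_1,c_2)=(-1,b,0,0)$, with $b\in\bbC$, gives the constant operator
\begin{equation}\label{P0}
P_0\,\xi=(f_x,\;u_x+2bf_x).
\end{equation}
The two Poisson brackets are $\{F,K\}=\langle dF,P\,dK\rangle$ and
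$\{F,K\}_0=\langle dF,P_0\,dK\rangle$. A vector field is
\textit{bi-Hamiltonian} if it can be written both as $P\,dF$ and as
$P_0\,dK$.

We study the Euler equation $m_t=P\,dH$, where $c_2\neq0$ and
\begin{equation}\label{Ham}
H=\int g\,\Big(\partial_x^{-1}v_y-b\,\partial_x^{-1}g_y
+\frac{c_1}{2c_2}\,g_{xx}\Big).
\end{equation}
Its first component is (\ref{Eq}). The Hamiltonian of \cite{OR} is the case
$b=\frac12$.

\subsection{The role of the non-local terms}

As in \cite[Section 5.1]{OR}, we use the formal calculus of variations in
which $\partial_x^{-1}$ is a skew-symmetric inverse of $\partial_x$. Only the
combination $D=\partial_x^{-1}\partial_y$ will occur, and we need only the
rules
\begin{equation}\label{Rules}
\partial_xD=D\partial_x=\partial_y,\qquad D1=0,\qquad
\int\varphi\,D\psi=\int\psi\,D\varphi.
\end{equation}
As usual, total derivatives have zero integral and the pairing is
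non-degenerate.

These rules are consistent. They hold literally for smooth functions of two
angles $\theta_1,\theta_2$ if
$\partial_x=\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$ and
$\partial_y=\partial_{\theta_2}$, since $D$ is then a Fourier multiplier of
polynomial growth. For functions periodic in $x$ and $y$ themselves, one has
to specify the constants of integration in $\partial_x^{-1}$. We do this in
the Appendix, where the proof is carried over to that setting with no formal
convention.

\subsection{The main results}

Define three formal power series in $\la$:
\begin{equation}\label{Rho}
\rho=\sum_{k\geq0}\la^k\rho_k,\quad \rho_k=(c_2D-g)^k\,1,
\qquad\quad G=\frac1\rho=\sum_{k\geq0}\la^kG_k,
\end{equation}
\begin{equation}\label{Cas}
\cH=\int\Big(v\,G-b\,\frac{G-1}{\la}-\frac{c_1}{2}\,\frac{G_x^2}{G}\Big)
=\sum_{k\geq0}\la^kH_k.
\end{equation}
Since $\rho_0=1$, each $H_k$ is the integral of a finite expression made from
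$g$ and $v$ by products, $\partial_x$ and $D$. Its variational derivatives
are obtained by transposing these operations.

\begin{thm}\label{Main}
Let $b,c_1,c_2\in\bbC$ and $c_2\neq0$.
\begin{enumerate}
\item[(i)] One has $P_0\,dH_0=0$ and $P\,dH_k=P_0\,dH_{k+1}$ for all $k\geq0$.
\item[(ii)] One has $H_2=c_2H$. Hence the Euler equation of $H$ is
bi-Hamiltonian, its second Hamiltonian being $H_3/c_2$.
\item[(iii)] The $H_k$ are affine in $v$ and in involution for both brackets.
The fields $X_k=P\,dH_k$ commute and are linearly independent. Their first
components $g_t=\partial_xG_{k+1}$ involve $g$ alone, and they also commute
and are linearly independent.
\end{enumerate}
\end{thm}

For $k=0,1,2$ the last equations are, up to constant factors, $g_t=g_x$,
$g_t=g_y$ and (\ref{Eq}). Thus Theorem \ref{Main} contains Theorem 5.5 of
\cite{OR} and the integrability statements of Section 5.5 of that paper.

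\subsection{Historical overview}

Equation (\ref{Eq}) is associated with the names of Mikhalev \cite{Mik} and
Pavlov \cite{Pav}. It belongs to the universal hierarchy of Mart\'{\i}nez
Alonso and Shabat \cite{MS}. The series $G$ and the conservation law
(\ref{Dens}) for $1/G$ come from this theory; see \cite[(6)--(7)]{MS} and
\cite[(29)--(30)]{Pav}.

The proof in \cite{OR} follows the Lenard--Magri scheme \cite{Mag} and
computes $H_0,H_1,H_2$. The existence of $H_3$, which is what makes the flow
of $H$ bi-Hamiltonian, and of all later Hamiltonians is inferred from the
compatibility of the brackets. To justify such an iteration one must show at
each step that $P_0\xi=P\,dH_k$ has a solution and that this solution is a
differential; see \cite{BDK} for the local case.

The closest work to ours is that of Sergyeyev and Szablikowski \cite{SS}.
They obtain the hierarchy from an $R$-matrix on an algebra of Laurent series,
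find the differentials from two coupled recursions, and recover the
Hamiltonians by the homotopy formula. Their Example 1 contains the parameter
$b$ (as $-c=-d$) and the functionals $H_0,\dots,H_3$. A treatment by Novikov
algebras is given in \cite{Sz}.

Expanding a Casimir function of a Poisson pencil is a standard idea; see
\cite{GZ}, \cite{KM} for the Virasoro algebra, and \cite[Section 5.3]{OR}.
Our contribution is the closed formula (\ref{Cas}) for this function, which we
have not found in the literature, and its direct verification. The proof needs
no compatibility argument, no $R$-matrix and no exactness theorem for
variational forms. It uses no result of the papers just cited.

\section{The Casimir function of the pencil}

In this section we prove part (i) of Theorem \ref{Main}, by showing that $\cH$
is invariant under the coadjoint action at a shifted point.

\subsection{The shifted coadjoint action}

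Put $\hg=g+\la^{-1}$ and $\hv=v-b\la^{-1}$. Then $P-\la^{-1}P_0$ is the
operator (\ref{P}) with $(g,v)$ replaced by $(\hg,\hv)$. Fix an arbitrary
$\xi=(f,u)$ and let $\delta$ be the derivative in the direction
$(P-\la^{-1}P_0)\xi$:
\begin{align*}
\delta g&=fg_x-f_x\hg+c_2f_y,\\
\delta v&=(fv_x+2f_x\hv)+(c_2u_y-u_x\hg-2ug_x)+c_1f_{xxx}.
\end{align*}
All our series have finitely many negative powers of $\la$, and $\delta$ acts
on them term by term. The key point is that $\rho$ transforms as a density.

\begin{lem}\label{Key}
One has
\begin{equation}\label{Dens}
(\hg\rho)_x=c_2\rho_y,\qquad \delta\rho=(f\rho)_x.
\end{equation}
\end{lem}

\begin{proof}
The operator $L=\hg-c_2D=\la^{-1}\big(1-\la(c_2D-g)\big)$ is inverted by a
geometric series, and (\ref{Rho}) says that $L\rho=\la^{-1}$. Applying
$\partial_x$ to this equality gives the first identity. Applying $\delta$
gives $L\,\delta\rho=-\rho\,\delta g$. On the other hand, by the first
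identity,
\begin{equation}\label{Line}
L\,(f\rho)_x=\hg\,(f\rho)_x-c_2(f\rho)_y
=\rho\,(f_x\hg-c_2f_y-fg_x)=-\rho\,\delta g.
\end{equation}
As $L$ is invertible, the second identity follows.
\end{proof}

\subsection{Invariance of $\cH$}

\begin{prop}\label{Inv}
One has $(P-\la^{-1}P_0)\,d\cH=0$.
\end{prop}

\begin{proof}
In terms of $G=1/\rho$, the identities (\ref{Dens}) read
$$
c_2G_y=\hg\,G_x-g_xG,\qquad \delta G=fG_x-f_xG.
$$
Hence $\delta G_x=fG_{xx}-f_{xx}G$, and the Leibniz rule gives
\begin{align*}
\delta(\hv\,G)&=(f\hv\,G)_x+\big(c_2(uG)_y-(u\hg\,G)_x\big)+c_1f_{xxx}G,\\
\delta(G_x^2/G)&=(f\,G_x^2/G)_x-2f_{xx}G_x.
\end{align*}
The three terms in the first line come from the three terms of $\delta v$,
with $\hv\,\delta G$ included in the first. Up to an additive constant, $\cH$
equals $\int(\hv\,G-\frac{c_1}{2}G_x^2/G)$. Therefore
$$
\delta\cH=c_1\int(f_{xxx}G+f_{xx}G_x)=0.
$$
By skew-symmetry, $\delta\cH=-\langle\xi,(P-\la^{-1}P_0)\,d\cH\rangle$, and
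$\xi$ is arbitrary.
\end{proof}

The coefficients of $\la^{-1},\la^0,\la^1,\dots$ in Proposition \ref{Inv} are
the relations of Theorem \ref{Main}\,(i).

\begin{rmk}
Formula (\ref{Cas}) has a geometric origin. By (\ref{Dens}), one has locally
$\rho=\phi_x$, where $\phi$ is a formal first integral of the field
$c_2\partial_y-\hg\,\partial_x$. Its Schwarzian derivative in $x$ is
$S(\phi)=-G_{xx}/G+\frac12G_x^2/G^2$. Up to a constant, $\cH$ is thus
$\int(\hv-c_1S(\phi))/\phi_x$. By the classical transformation law of
Sturm--Liouville operators \cite{Kir,Seg}, this is the integral of the
potential of $2c_1\partial_x^2+\hv$ written in the coordinate $\phi$.
\end{rmk}

\section{The Euler equation and its hierarchy}

In this section we locate $H$ among the coefficients of $\cH$ and deduce
integrability.

\subsection{Computing the first Hamiltonians}

\begin{proof}[Proof of Theorem \ref{Main}\,(ii)]
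Multiplying $L\rho=\la^{-1}$ by $\la G$ gives
\begin{equation}\label{GEq}
G=1+\la g-\la c_2\,G\,D\rho.
\end{equation}
Since $D\rho=-\la Dg+\la^2D\rho_2+\cdots$, we read off
$$
G_1=g,\qquad G_2=c_2Dg,\qquad G_3=c_2\,(g\,Dg-D\rho_2).
$$
Now $\int D\rho_2=\int\rho_2\,D1=0$, so that
\[
H_2=\int\Big(vG_2-bG_3-\frac{c_1}{2}\,g_x^2\Big)
=\int g\,\Big(c_2Dv-bc_2Dg+\frac{c_1}{2}\,g_{xx}\Big)=c_2H.\qedhere
\]
\end{proof}

\begin{exe}
One has $H_0=\int(v-bg)$ and $H_1=\int gv$. Using $\rho_2=g^2-c_2Dg$ and one
more term of (\ref{GEq}), one finds the second Hamiltonian of the Euler
equation:
\begin{align*}
\frac{H_3}{c_2}=\int\Big(&v\,\big(g\,Dg-D(g^2)+c_2D^2g\big)
+b\,\big(g^2Dg-2c_2(Dg)^2\big)\\
&-c_1\,g_xg_y+\frac{c_1}{2c_2}\,g\,g_x^2\Big).
\end{align*}
This agrees with \cite[Example 1]{SS}.
\end{exe}

\begin{rmk}
The proof in \cite{OR} freezes the bracket at $b=1$, whereas the Hamiltonian
stated there corresponds to $b=\frac12$. Keeping $b$ arbitrary covers both.
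\end{rmk}

\subsection{Commuting flows}\label{Flows}

\begin{proof}[Proof of Theorem \ref{Main}\,(iii)]
Involution follows by Lenard's classical argument. By (i) and skew-symmetry,
$$
\{H_k,H_{l+1}\}_0=\{H_k,H_l\}=\{H_{k+1},H_l\}_0.
$$
Hence $\{H_k,H_l\}_0=\{H_{k+l},H_0\}_0=0$ for all $k,l$, and then also
$\{H_k,H_l\}=0$.

Write $F''$ for the derivative of the map $m\mapsto dF$. Since $P_0$ is
constant and second derivatives are symmetric,
$$
P_0\,d\{F,K\}_0=P_0F''(P_0\,dK)-P_0K''(P_0\,dF).
$$
The right-hand side is the commutator of the fields $P_0\,dK$ and $P_0\,dF$.
So the fields $X_k=P_0\,dH_{k+1}$ commute.

The series $G$ does not contain $v$. By (\ref{Cas}), $H_k$ is therefore affine
in $v$, with $\delta H_k/\delta v=G_k$. By (\ref{P0}), the first component of
$X_k$ is $\partial_xG_{k+1}$. These components depend on $g$ alone, so their
commutators are the first components of the $[X_k,X_l]$ and vanish.

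Finally, $G_{k+1}$ and $-\rho_{k+1}$ have the same linear part in $g$. The
linear part of $\partial_xG_{k+1}$ is thus $c_2^k\,\partial_xD^kg$. The
symbols $ip\,(c_2q/p)^k$ of these operators on $e^{i(px+qy)}$ are linearly
independent. Hence so are the $\partial_xG_{k+1}$, and so are the $X_k$.
\end{proof}

\begin{rmk}
Unlike $H$, equation (\ref{Eq}) makes sense for $c_2=0$, and its hierarchy
survives. By (\ref{GEq}), the fields $c_2^{-1}\partial_xG_{k+1}$, $k\geq1$,
are polynomial in $c_2$, so they still commute at $c_2=0$. There
$\rho=(1+\la g)^{-1}$, and they equal
$(-1)^{k-1}\big(g^{k-1}g_y-g_xD(g^{k-1})\big)$.
\end{rmk}

\section*{Appendix}
\setcounter{equation}{0}\setcounter{thm}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}

\subsection*{Periodic functions and the constants of integration}

We now work with actual functions in $C^\infty(S^1\times S^1)$. Let
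$\bar a(y)$ be the mean of $a$ in $x$. A periodic primitive
$\partial_x^{-1}a_y$ exists exactly when $\bar a$ is constant. Denote the
space of such $a$ by $E$. The Euler equation is then meaningful on
$E\times E$, where each primitive is determined up to a function of $y$.

Let $D$ multiply $e^{i(px+qy)}$ by $q/p$ if $p\neq0$, and by $0$ if $p=0$. We
use this $D$ to evaluate (\ref{Ham}). Let $N$ be the projection onto $E$ that
deletes the modes with $p=0$, $q\neq0$. Both operators are symmetric, take
values in $E$ and commute with $\partial_x,\partial_y$. Moreover,
\begin{equation}\label{PerRules}
\partial_xD=N\partial_y,\qquad N\partial_x=\partial_x,\qquad D1=0,\qquad N1=1.
\end{equation}
The only change to the construction is to replace the $\rho_k$ of (\ref{Rho})
by
\begin{equation}\label{PerRho}
\rho_0=1,\qquad\rho_{k+1}=c_2D\rho_k-N(g\rho_k).
\end{equation}
With $G=1/\rho$, formula (\ref{Cas}) now defines polynomial functionals $H_k$
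on the space of all smooth pairs $(g,v)$.

\begin{thm}
For these functionals, parts (i) and (iii) of Theorem \ref{Main} hold on the
whole space. The fields $X_k$ are tangent to $E\times E$. On this subspace
$H_2=c_2H$, and the bi-Hamiltonian field $X_2/c_2$ is the Euler field
$P(f,u)$, where
$$
f=\partial_x^{-1}g_y,\qquad
u=\partial_x^{-1}(v_y-2b\,g_y)+\frac{c_1}{c_2}\,g_{xx}
$$
for a definite choice of the primitives. In particular,
$f=Dg+c_2^{-1}(1-N)(g^2)$.
\end{thm}

\begin{proof}
Put $La=\la^{-1}a+N(ga)-c_2Da$. Again $L$ is invertible and $L\rho=\la^{-1}$.
Since $N\rho=\rho$, applying $\partial_x$ gives $(\hg\rho)_x=c_2\rho_y$. By
(\ref{PerRules}), the computation (\ref{Line}) becomes
$$
L\,(f\rho)_x=N\big(\hg\,(f\rho)_x-c_2(f\rho)_y\big)
=-N(\rho\,\delta g)=L\,\delta\rho.
$$
So Lemma \ref{Key} holds. The proofs of Proposition \ref{Inv} and of part
(iii) then apply word for word. Both components of $X_k=P_0\,dH_{k+1}$ are
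$x$-derivatives, so they lie in $E$.

Let $g,v\in E$. Then $\rho_1=-g$ and $\rho_2=N(g^2)-c_2Dg$, and inverting the
series $\rho$ gives
$$
G_1=g,\qquad G_2=c_2Dg+(1-N)(g^2),\qquad G_3=g^3-2g\rho_2-\rho_3.
$$
By (\ref{PerRho}), $\int\rho_3=-\int g\rho_2$. Since $N$ is symmetric and
fixes $g$ and $v$, we get
$$
\int vG_2=c_2\int v\,Dg,\qquad
\int G_3=\int(g^3-g\rho_2)=c_2\int g\,Dg.
$$
Hence $H_2-c_2H$ vanishes on $E\times E$. At points of this subspace its
variational derivatives are therefore orthogonal to $E$, and so depend on $y$
alone. Thus $(f,u)=dH_2/c_2$ differs from
$dH=(Dg,\;Dv-2bDg+\frac{c_1}{c_2}g_{xx})$ only by constants of integration.
Finally, $f=G_2/c_2$.
\end{proof}

\begin{rmk}
The correction to $Dg$ is forced by the equation. If $f_x=g_y$, the $x$-mean
of $g_t=fg_x-f_xg+c_2f_y$ is $\partial_y\big(c_2\bar f-\overline{g^2}\big)$.
So $g_t$ lies in $E$ only if $c_2\bar f-\overline{g^2}$ is constant. The
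choice $f=Dg$ fails already for $g=\sin x\,\sin y$. Grinevich and Santini
\cite{GS} found the analogous constraint on the plane by inverse scattering.
\end{rmk}

\end{document}
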